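\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A Short Proof of the General Formula for the Weil Representation of an
Even Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

An even lattice $M$ determines a representation $\rho_{M}$ of the metaplectic
group $Mp_{2}(\Z)$ on $\mathbb{C}[M^{*}/M]$, its \emph{Weil representation}. The
definition prescribes only the action of two generators. Applications to modular
forms often require the operator attached to an arbitrary element, written in
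terms of the entries of its matrix $\mat{a}{b}{c}{d}$.

Shintani \cite{[Sn]} used theta functions to express the coefficients of this
operator as Gauss sums over $M/cM$, which he left unevaluated. Closed formulae
are due to Scheithauer \cite{[Sche]} in even signature and to Str\"{o}mberg
\cite{[Str]} in any signature. Both start from the action of a congruence
subgroup, and then follow the roots of unity through a product of generators.
Zemel (Theorem 6.1 of \cite{[Z]}) reached a closed formula without theta
functions. He used instead the Weil representations of the groups
$Mp_{2}(\Q_{p})$, their normalization in \cite{[Ra]}, Kubota's splitting, a
comparison of the real and 2-adic covers, and a case by case evaluation of
shifted Gauss sums. There are also formulae without local data: that of
\cite{[Boy]} involves a limit of theta series, and those of \cite{[Zhu]} assume
that $c$ is prime to the level or divisible by it.

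The purpose of this paper is to prove Zemel's theorem, for all even lattices and
all elements of $Mp_{2}(\Z)$, by a short argument with finite sums. The one
substantial result that we quote is Milgram's formula, which is needed already
for $\rho_{M}$ to be a representation.

\smallskip

The argument has three steps. First, a commutation relation determines
$\rho_{M}(g)$ up to a scalar $\xi(g)$ of absolute value 1. Next, the Euclidean
algorithm shows that $\rho_{M}(g)e_{0}$ is a known multiple of the Gaussian
$\e\big(\frac{a}{c}\frac{x^{2}}{2}\big)$ summed along the cosets of $M$. At this
point one would normally find $\xi(g)$ by evaluating the sum along one coset.
This is a shifted Gauss sum, and it causes the case distinctions mentioned above.
Our third step avoids that evaluation. We add up the coefficients of
$\rho_{M}(g)e_{0}$ over the subgroup of $M^{*}/M$ formed by the Jordan components
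which are killed by $c$. Exactly one of these coefficients is non-zero, and their
sum is a product of \emph{complete} Gauss sums, whose phases are Weil indices by
definition. This gives the closed formula for $\xi(g)$ in Proposition \ref{xi},
which has no residue symbols and treats the prime 2 like any other. A Galois
conjugation then puts it in the form stated in \cite{[Z]}.

The first two steps rest on known ideas. The commutation relation is the
Heisenberg group property by which Weil \cite{[W]} defines his representation,
and \cite{[Str]} already remarks that the formula is not hard to get up to a
scalar. The outcome of the second step is one column of Shintani's formula.
Computing such operators by induction from a reciprocity law for Gauss sums is
the method of Jeffrey \cite{[J]} and of Hansen and Takata \cite{[HT]}, and we take
from Turaev \cite{[Tu]} and Deloup and Turaev \cite{[DT]} the idea of deducing
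reciprocity from Milgram's formula. The induction is short here because the first
step allows us to follow a single vector. The final rewriting of $\xi(g)$ runs
the last calculation in the proof of \cite{[Z]} backwards. What we have not found
in the literature is the third step, and the resulting proof as a whole. The
results of \cite{[Z]} on $\ker\rho_{M}$ and on odd lattices are separate
statements, which we do not discuss.

\smallskip

There are 4 sections. Section \ref{Lat} defines the objects appearing in the
formula. Section \ref{Red} contains the first step, and Section \ref{Eval} the
other two. In Section \ref{Main} we state and deduce the theorem of \cite{[Z]}.

\section{Lattices, Weil Indices, and Jordan Components \label{Lat}}

This section fixes the notation, which mostly follows \cite{[Sche]} and
\cite{[Z]}, and checks that the terms in the formula are well-defined.

\medskip

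Throughout, $M$ is a non-degenerate even lattice of rank $m$ and signature $s$
(the number of positive squares minus the number of negative ones), so that
$s \equiv m\pmod{2}$. We write $x^{2}$ for $(x,x)$, and $M(n)$ for $M$ with its
form multiplied by $n\neq0$. The group $D=D_{M}=M^{*}/M$ has order
$\Delta=\Delta_{M}$, and carries the $\Q/\Z$-valued quadratic form
$\frac{\gamma^{2}}{2}$, whose bilinear form is non-degenerate. The same notation
is used for lattices over $\Z_{p}$. With $\e(z)=e^{2\pi iz}$ and
$\zeta=\e(\frac{1}{8})$, \emph{Milgram's formula} (Appendix 4 of \cite{[MH]}) says
that every even lattice satisfies
\[\sum_{\gamma \in D}\e\Big(\frac{\gamma^{2}}{2}\Big)=\zeta^{s}\sqrt{\Delta}.\]

Square roots will have their argument in $[-\frac{\pi}{2},\frac{\pi}{2})$. An
element of $Mp_{2}(\Z)$ is always written as
\[g=\big(A,\theta\sqrt{c\tau+d}\big),\qquad A=\mat{a}{b}{c}{d} \in
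SL_{2}(\Z),\quad\theta=\pm1,\]
with $\tau$ a variable in the upper half-plane $\mathcal{H}$. The product is
$(A,\varphi)(B,\psi)=\big(AB,\varphi(B\tau)\psi(\tau)\big)$. The group is
generated by $T=\big(\mat{1}{1}{0}{1},1\big)$ and
$S=\big(\mat{0}{-1}{1}{0},\sqrt{\tau}\big)$, and $\rho=\rho_{M}$ is the unitary
representation given on the orthonormal basis $(e_{\gamma})_{\gamma \in D}$ of
$\mathbb{C}[D]$ by
\[\rho(T)e_{\gamma}=\e\Big(\frac{\gamma^{2}}{2}\Big)e_{\gamma},\qquad
\rho(S)e_{\gamma}=\frac{\zeta^{-s}}{\sqrt{\Delta}}\sum_{\delta \in
D}\e\big(-(\gamma,\delta)\big)e_{\delta}.\]
By orthogonality of characters, $Z=S^{2}=(-I,i)$ sends $e_{\gamma}$ to
$\zeta^{-2s}e_{-\gamma}$. Hence $Z^{2}=(I,-1)$ acts as $(-1)^{m}$.

\smallskip

For a prime $p$, a subscript $p$ on a lattice denotes the tensor product with
$\Z_{p}$. Let $\chi_{p}$ be the character of $\Q_{p}/\Z_{p}$ which agrees with
$\e$ on $\Z[\frac{1}{p}]$, so that $\e=\prod_{p}\chi_{p}$ on $\Q$. Suppose that
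$K' \subseteq K$ are subgroups of finite index in $M^{*}$, and that $r\in\Q$ is
such that $\e\big(r\frac{x^{2}}{2}\big)$ is a function on $K/K'$. Since
$K/K'=\bigoplus_{p}K_{p}/K_{p}'$, we have
\begin{equation}
\sum_{x \in K/K'}\e\Big(r\frac{x^{2}}{2}\Big)=\prod_{p}\sum_{x \in
K_{p}/K_{p}'}\chi_{p}\Big(r\frac{x^{2}}{2}\Big). \label{CRT}
\end{equation}
The \emph{Weil index} $\gamma_{p}(L)$ of an even $\Z_{p}$-lattice $L$ (denoted
$\gamma(L)$ in \cite{[Z]}) is defined by
\[G(L)=\sum_{x \in D_{L}}\chi_{p}\Big(\frac{x^{2}}{2}\Big)=
\gamma_{p}(L)\sqrt{\Delta_{L}}.\]
Its absolute value is 1, because
$|G(L)|^{2}=\sum_{y}\chi_{p}\big(\frac{y^{2}}{2}\big)\sum_{x}\chi_{p}\big((x,y)
\big)=\Delta_{L}$. It is clearly multiplicative in orthogonal sums, equals 1 for
unimodular $L$, and satisfies $\gamma_{p}\big(L(-1)\big)=\overline{\gamma_{p}(L)}$.

\smallskip

Fix for each $p$ a \emph{Jordan decomposition} of $M_{p}$ (Chapter 15 of
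\cite{[CS]}). This is an orthogonal decomposition $M_{p}=\bigoplus_{q}J_{p,q}$
over $q=1,p,p^{2},\ldots$, in which $J_{p,q}=U_{p,q}(q)$ with $U_{p,q}$
unimodular. Thus $J_{p,q}^{*}=q^{-1}J_{p,q}$. Given an integer $c\neq0$, put
\[M_{p}'=\bigoplus_{q \mid c}J_{p,q},\qquad M_{p}''=\bigoplus_{q \nmid
c}J_{p,q},\qquad D'=\bigoplus_{p}D_{M_{p}'},\qquad
D''=\bigoplus_{p}D_{M_{p}''}.\]
Then $D=D' \oplus D''$ and $cD'=0$. As the form on $M_{p}''$ is divisible by
$pc$, we also have
\begin{equation}
\frac{y^{2}}{2c}\in\Z_{p}\quad\text{for all }y \in M_{p}''. \label{deep}
\end{equation}

For any integer $c$, let $D_{c}$ be the kernel of multiplication by $c$ on $D$,
and let $\Delta_{c}$ be its order. For each $\beta \in D$ the map
\begin{equation}
D_{c}\to\Q/\Z,\qquad\mu \mapsto c\frac{\mu^{2}}{2}+(\beta,\mu) \label{hom}
\end{equation}
is a homomorphism, and $D^{c*}$ denotes the set of $\beta$ for which it vanishes.
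If $c\neq0$, $q=2^{v_{2}(c)}$, and $U_{2,q}$ is not even, we call $J_{2,q}$ the
\emph{exceptional} component. In this case $q\geq2$ and $J_{2,q}$ has an
orthogonal basis $(w_{j})$, and we let $x_{c} \in D$ be the class of
$\frac{1}{2}\sum_{j}w_{j}$. In all other cases we set $x_{c}=0$.

\begin{lem}
We have $D^{c*}=x_{c}+cD$. If $c\neq0$ then $D^{c*} \cap D'=\{x_{c}\}$.
\label{coset}
\end{lem}

The first assertion comes from Section 2 of \cite{[Sche]}.

\begin{proof}
The group $cD$ is the orthogonal complement of $D_{c}$, since it is contained in
this complement and has the same order $\Delta/\Delta_{c}$. So for the first
assertion we only need $x_{c} \in D^{c*}$, which is clear if $c=0$. For $c\neq0$
it suffices to test \eqref{hom} on vectors $\mu \in J_{p,q}^{*}$ with
$c\mu \in J_{p,q}$. If $J_{p,q}$ is not exceptional then $(x_{c},\mu)=0$ and
$c\frac{\mu^{2}}{2}\in\Z_{p}$. Indeed, for $q \nmid c$ this is Eq. \eqref{deep}
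with $y=c\mu$, while for $q \mid c$ both $\frac{c}{q}$ and $q\mu^{2}$ are in
$\Z_{p}$ and one of them is in $2\Z_{p}$. If $J_{2,q}$ is exceptional, write
$\mu=\frac{1}{q}\sum_{j}n_{j}w_{j}$. As $\frac{c}{q}$ and the $\frac{w_{j}^{2}}{q}$
are odd, both $c\frac{\mu^{2}}{2}$ and $(x_{c},\mu)$ are congruent to
$\frac{1}{2}\sum_{j}n_{j}$ modulo $\Z_{2}$, so their sum vanishes. The second
assertion follows, because $x_{c} \in D'$ and $cD \subseteq D''$.
\end{proof}

For $\beta=x_{c}+c\alpha \in D^{c*}$ we put
$\frac{\beta_{c}^{2}}{2}=c\frac{\alpha^{2}}{2}+(x_{c},\alpha)\in\Q/\Z$. Since
$x_{c} \in D^{c*}$, adding an element of $D_{c}$ to $\alpha$ does not change this
value.

\section{Reduction to a Scalar \label{Red}}

Here we determine $\rho(g)$ up to a constant factor, from the way it commutes
with translations and characters of $D$.

\medskip

For $\gamma \in D$ and integers $k$ and $l$, define an operator on
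$\mathbb{C}[D]$ by
\[W_{\gamma}(k,l)e_{\beta}=\e\Big(k(\gamma,\beta)+kl\frac{\gamma^{2}}{2}\Big)
e_{\beta+l\gamma}.\]

\begin{lem}
For every $g \in Mp_{2}(\Z)$ we have
\[\rho(g)W_{\gamma}(k,l)=W_{\gamma}(ak+bl,ck+dl)\rho(g).\] \label{comm}
\end{lem}

\begin{proof}
The elements $g$ satisfying this for all $k$ and $l$ form a subgroup, so we check
the generators. For $T$, both sides send $e_{\beta}$ to
\[\e\Big(\frac{\beta^{2}}{2}+(k+l)(\gamma,\beta)+(k+l)l\frac{\gamma^{2}}{2}\Big)
e_{\beta+l\gamma}.\]
For $S$, comparing the coefficients of $e_{\delta}$ in the two images of
$e_{\beta}$ reduces the claim to the identity
\[k(\gamma,\beta)+kl\frac{\gamma^{2}}{2}-(\beta+l\gamma,\delta)=
-(\beta,\delta-k\gamma)-l(\gamma,\delta-k\gamma)-kl\frac{\gamma^{2}}{2}.
\qedhere\]
\end{proof}

\begin{prop}
For every $g \in Mp_{2}(\Z)$ there is a number $\xi(g)$ of absolute value 1 such
that for all $\gamma \in D$,
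\[\rho(g)e_{\gamma}=\xi(g)\sqrt{\frac{\Delta_{c}}{\Delta}}\sum_{\beta \in
D^{c*}}\e\Big(a\frac{\beta_{c}^{2}}{2}+b(\gamma,\beta)+bd\frac{\gamma^{2}}{2}
\Big)e_{\beta+d\gamma}.\] \label{shape}
\end{prop}

\begin{proof}
Write $\rho(g)e_{0}=\sum_{\beta}f(\beta)e_{\beta}$. For every $\alpha \in D$ the
operator $W_{\alpha}(1,0)$ fixes $e_{0}$. By Lemma \ref{comm}, $W_{\alpha}(a,c)$
fixes $\rho(g)e_{0}$, which means that
\begin{equation}
f(\beta+c\alpha)=\e\Big(a\Big[c\frac{\alpha^{2}}{2}+(\beta,\alpha)\Big]\Big)
f(\beta). \label{quasi}
\end{equation}
If $f(\beta)\neq0$, taking $\alpha \in D_{c}$ shows that $a$ kills the
homomorphism \eqref{hom}. So does $c$, and as $a$ and $c$ are coprime we get
$\beta \in D^{c*}$. On the set $D^{c*}=x_{c}+cD$, Eq. \eqref{quasi} gives
$f(\beta)=\e\big(a\frac{\beta_{c}^{2}}{2}\big)f(x_{c})$. This set has
$\Delta/\Delta_{c}$ elements and $\rho(g)e_{0}$ is a unit vector, whence
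$|f(x_{c})|=\sqrt{\Delta_{c}/\Delta}$. This settles the case $\gamma=0$. In
general $e_{\gamma}=W_{\gamma}(0,1)e_{0}$, so that
$\rho(g)e_{\gamma}=W_{\gamma}(b,d)\rho(g)e_{0}$, and this is the stated sum.
\end{proof}

\section{Evaluation of the Scalar \label{Eval}}

We now find a second expression for $\rho(g)e_{0}$, and read off $\xi(g)$ by
comparing it with the first.

\medskip

For integers $a$ and $c\neq0$, the function
$\e\big(\frac{a}{c}\frac{x^{2}}{2}\big)$ on $M^{*}$ is periodic under $cM$. We may
therefore define
\[v_{a,c}=|c|^{-m/2}\sum_{x \in
M^{*}/cM}\e\Big(\frac{a}{c}\frac{x^{2}}{2}\Big)e_{x+M}\in\mathbb{C}[D].\]
The generators move these vectors as they move the columns $\binom{a}{c}$.

\begin{lem}
We have $\rho(T)v_{a,c}=v_{a+c,c}$. If $a>0$ and $c>0$ then
$\rho(S)v_{a,c}=v_{-c,a}$. \label{column}
\end{lem}

\begin{proof}
The first equality is immediate. For the second one, fix $\delta \in M^{*}$, put
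$C=\zeta^{s}a^{m}c^{m/2}\sqrt{\Delta}$, and consider the well-defined double sum
\[\Sigma=\sum_{x \in a^{-1}M^{*}/cM}\ \sum_{y\in(\delta+M)/aM}
\e\Big(\frac{a}{c}\frac{x^{2}}{2}-(x,y)\Big).\]
The sum of $\e\big(-(x,y)\big)$ over $y$ is $a^{m}\e\big(-(x,\delta)\big)$ if
$x \in M^{*}$, and 0 otherwise. Hence $\Sigma$ is $C$ times the coefficient of
$e_{\delta+M}$ in $\rho(S)v_{a,c}$.

Now fix $y$ instead, and substitute $x=cz+\frac{c}{a}y$. Then $z$ runs over
$(ac)^{-1}M^{*}/M$, which is $D_{M(ac)}$, and the argument of $\e$ becomes
$ac\frac{z^{2}}{2}-\frac{c}{a}\frac{y^{2}}{2}$. Milgram's formula for $M(ac)$
gives
\[\Sigma=\zeta^{s}\sqrt{(ac)^{m}\Delta}\sum_{y\in(\delta+M)/aM}
\e\Big(-\frac{c}{a}\frac{y^{2}}{2}\Big),\]
which is $C$ times the coefficient of $e_{\delta+M}$ in $v_{-c,a}$.
\end{proof}

\begin{prop}
If $c\neq0$ then
$\rho(g)e_{0}=\theta^{m}\zeta^{-\sgn(c)s}\Delta^{-1/2}v_{a,c}$. \label{e0}
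\end{prop}

\begin{proof}
As $(I,-1)$ acts by $(-1)^{m}$, we may take $\theta=1$. If $c<0$ then
$g=Z^{-1}\big(-A,\sqrt{-c\tau-d}\big)$ and
$\rho(Z^{-1})v_{-a,-c}=\zeta^{2s}v_{a,c}$, so we may also take $c>0$. We argue by
induction on $c$. By Lemma \ref{column} the assertions for $g$ and for $Tg$ are
equivalent, which allows us to assume that $0 \leq a<c$.

If $a=0$ then $c=1$ and $g=ST^{d}$, so that
$\rho(g)e_{0}=\rho(S)e_{0}=\zeta^{-s}\Delta^{-1/2}v_{0,1}$. If $a>0$ then
\[Sg=\Big(\mat{-c}{-d}{a}{b},\sqrt{A\tau}\sqrt{c\tau+d}\Big)=
\Big(\mat{-c}{-d}{a}{b},\sqrt{a\tau+b}\Big).\]
The sign is correct because all three roots have argument in $(0,\frac{\pi}{2})$,
so that both functions take values in $\mathcal{H}$. Since $a<c$, the induction
hypothesis and Lemma \ref{column} give
\[\rho(S)\rho(g)e_{0}=\zeta^{-s}\Delta^{-1/2}v_{-c,a}=
\rho(S)\big(\zeta^{-s}\Delta^{-1/2}v_{a,c}\big),\]
and we cancel $\rho(S)$.
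\end{proof}

\begin{prop}
If $c\neq0$ then
\[\xi(g)=\theta^{m}\zeta^{-\sgn(c)s}\prod_{p \mid
c}\gamma_{p}\big(M_{p}'(ac)\big).\] \label{xi}
\end{prop}

\begin{proof}
Both sides have absolute value 1, so we may ignore positive factors. Add up the
coefficients of $e_{\beta}$ in $\rho(g)e_{0}$ over all $\beta \in D'$. By
Proposition \ref{shape} and Lemma \ref{coset} only $\beta=x_{c}$ contributes, and
the result is a positive multiple of $\xi(g)$. By Proposition \ref{e0} it is also
a positive multiple of
\[\theta^{m}\zeta^{-\sgn(c)s}\sum_{x \in
K/cM}\e\Big(\frac{a}{c}\frac{x^{2}}{2}\Big),\]
where $K$ is the inverse image of $D'$ in $M^{*}$. As
$K_{p}=(M_{p}')^{*} \oplus M_{p}''$, Eq. \eqref{CRT} writes the last sum as the
product over $p$ of
\[\sum_{x\in(M_{p}')^{*}/cM_{p}'}\chi_{p}\Big(\frac{a}{c}\frac{x^{2}}{2}\Big)
\cdot\sum_{y \in M_{p}''/cM_{p}''}\chi_{p}\Big(\frac{a}{c}\frac{y^{2}}{2}\Big).\]
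Every term of the sum over $y$ is 1, by Eq. \eqref{deep}. If $p \nmid c$ then
$M_{p}'$ is unimodular, and the sum over $x$ is 1. If $p \mid c$ then
$a\in\Z_{p}^{*}$, so the dual of $M_{p}'(ac)$ is $c^{-1}(M_{p}')^{*}$. Substituting
$x=cz$ then turns the sum over $x$ into $G\big(M_{p}'(ac)\big)$, a positive
multiple of $\gamma_{p}\big(M_{p}'(ac)\big)$.
\end{proof}

\section{The General Formula for $\rho_{M}$ \label{Main}}

Propositions \ref{shape} and \ref{xi} already give $\rho(g)$ in closed form when
$c\neq0$. In this last section we add the case $c=0$ and distribute $\xi(g)$ among
the primes as in \cite{[Z]}.

\medskip

For an integer $n\neq0$ put $n_{p}=n/p^{v_{p}(n)}$, and for odd $n$ put
$\varepsilon(n)=\frac{n-1}{2}$. As in \cite{[Z]}, the symbol $\leg{x}{y}$ with odd
$y$ of either sign means the Jacobi symbol of $x$ over $|y|$. Milgram's formula
for $M(c)$ and Eq. \eqref{CRT} give
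\begin{equation}
\prod_{p}\gamma_{p}\big(M_{p}(c)\big)=\zeta^{\sgn(c)s}\qquad(c\neq0).
\label{product}
\end{equation}
We also need the behavior of Weil indices under rescaling. It is well known (see
Section 3 of \cite{[Z]}), and a standard Galois argument proves it without
computing any Weil index.

\begin{lem}
Let $L$ be an even $\Z_{p}$-lattice, and let $u$ be an integer prime to $p$.

$(i)$ If $p$ is odd then $\gamma_{p}\big(L(u)\big)=\leg{u}{\Delta_{L}}\gamma_{p}(L)$
and $\gamma_{p}(L)^{2}=\leg{-1}{\Delta_{L}}$.

$(ii)$ If $p=2$ then
$\gamma_{2}\big(L(u)\big)=\leg{\Delta_{L}}{u}\gamma_{2}(L)^{u}$.

$(iii)$ For $c\neq0$ we have
$\gamma_{2}\big(M_{2}(c)\big)^{2}=(-1)^{m\varepsilon(c_{2})}\gamma_{2}(M_{2})^{2}$.
\label{scale}
\end{lem}

\begin{proof}
The integer $8p-1$ is a sum of four squares and $1-8p$ is a square in
$\Z_{p}^{*}$, so there is a quaternion over $\Z_{p}$ of norm $-1$. Multiplication
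by it gives an isometry $L(-1)^{\oplus4} \cong L^{\oplus4}$, whence
$\gamma_{p}(L)^{8}=1$. Let $F$ be the field generated over $\Q$ by the roots of
unity of $p$-power order, and let $\sigma$ be the automorphism of $F$ raising
them to the power $u$. Then $G\big(L(u)\big)=\sigma G(L)$ and
$\Delta_{L(u)}=\Delta_{L}$. Write $\Delta_{L}=p^{n}$.

If $p=2$ then $F$ contains $\gamma_{2}(L)$ and $\sqrt{2}=\zeta+\zeta^{-1}$, and
$\sigma$ sends them to $\gamma_{2}(L)^{u}$ and $\leg{2}{u}\sqrt{2}$. This gives
$(ii)$. If $p$ is odd, the classical sum
$h=\sum_{k=1}^{p-1}\leg{k}{p}\e\big(\frac{k}{p}\big)$ satisfies $h^{2}=\pm p$ and
$\sigma h=\leg{u}{p}h$. So $G(L)/h^{n}$ is an 8th root of unity in $F$, and is
therefore $\pm1$. This gives the first formula in $(i)$, and its case $u=-1$ gives
the second.

For $(iii)$, square Eq. \eqref{product} and use $(i)$ at the odd primes. As
$\Delta_{M_{p}(c)}=p^{mv_{p}(c)}\Delta_{M_{p}}$ and $i^{-s}=(-1)^{m}i^{s}$, we get
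\[\gamma_{2}\big(M_{2}(c)\big)^{2}=\bigg[\sgn(c)\leg{-1}{|c_{2}|}\bigg]^{m} \cdot
i^{s}\prod_{p>2}\leg{-1}{\Delta_{M_{p}}}.\]
The expression in brackets is $(-1)^{\varepsilon(c_{2})}$, and the case $c=1$ shows
that the remaining factor is $\gamma_{2}(M_{2})^{2}$.
\end{proof}

The following is Theorem 6.1 of \cite{[Z]}, where the components $J_{p,q}$ are
denoted by their symbols $q^{\kappa n}$ and $q^{\kappa n}_{t/II}$.

\begin{thm}
Let $M$ be an even lattice of rank $m$, let
$g=\big(\mat{a}{b}{c}{d},\theta\sqrt{c\tau+d}\big)$ be any element of
$Mp_{2}(\Z)$, and let $\gamma \in D$. Then
\[\rho_{M}(g)e_{\gamma}=\prod_{p}\xi_{p}\cdot\sqrt{\frac{\Delta_{c}}{\Delta}}
\sum_{\beta \in D^{c*}}\e\Big(a\frac{\beta_{c}^{2}}{2}+b(\gamma,\beta)+
bd\frac{\gamma^{2}}{2}\Big)e_{\beta+d\gamma},\]
with the roots of unity $\xi_{p}$ (for odd $p$) and $\xi_{2}$ given as follows. If
$ac\neq0$ then
\begin{align*}
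\xi_{p}&=\leg{a_{p}}{\Delta_{M_{p}}}\prod_{q \nmid
c}\overline{\gamma_{p}\big(J_{p,q}(a_{p}c)\big)},\\
\xi_{2}&=\theta^{m}\leg{a}{c_{2}}^{m}(-1)^{m\varepsilon(a_{2})\varepsilon(c_{2})}
\leg{2^{v_{2}(c)}}{a_{2}}^{m}\leg{\Delta_{M_{2}}}{a_{2}}\\
&\qquad\times\gamma_{2}(M_{2})^{a_{2}-1}\prod_{q \nmid
c}\overline{\gamma_{2}\big(J_{2,q}(a_{2}c)\big)}.
\end{align*}
If $a=0$ then $\xi_{p}=\overline{\gamma_{p}\big(M_{p}(c)\big)}$ and
$\xi_{2}=\theta^{m}\overline{\gamma_{2}\big(M_{2}(c)\big)}$. If $c=0$ then
$\xi_{p}=\leg{a}{\Delta_{M_{p}}}$ and $\xi_{2}=\theta^{m}\gamma_{2}(M_{2})^{1-a}$.
\label{final}
\end{thm}

\begin{proof}
By Proposition \ref{shape} we have to show that $\prod_{p}\xi_{p}=\xi(g)$.

If $c=0$ then $a=\pm1$ and $g=(I,\theta)Z^{(a-1)/2}T^{ab}$, and applying this to
$e_{0}$ gives $\xi(g)=\theta^{m}\zeta^{(1-a)s}$. Lemma \ref{scale}$(i)$ shows that
$\xi_{p}=\gamma_{p}(M_{p})^{1-a}$ for odd $p$, so the claim follows from Eq.
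\eqref{product} for $M$ itself. If $a=0$ then $c=\pm1$, the product in Proposition
\ref{xi} is empty, and the claim again follows from Eq. \eqref{product}.

Let $ac\neq0$, and put $\omega_{p}=\gamma_{p}\big(M_{p}'(a_{p}c)\big)$. This is
$\gamma_{p}\big(M_{p}'(ac)\big)$ if $p \mid c$, and 1 otherwise. For every $p$, the
product over $q \nmid c$ in the statement equals
$\omega_{p}/\gamma_{p}\big(M_{p}(a_{p}c)\big)$. Apply Lemma \ref{scale} to the
denominator, with $L=M_{p}(c)$, $\Delta_{L}=p^{mv_{p}(c)}\Delta_{M_{p}}$, and
$u=a_{p}$. For odd $p$ we obtain
\[\xi_{p}=\leg{a_{p}}{p^{v_{p}(c)}}^{m}
\frac{\omega_{p}}{\gamma_{p}\big(M_{p}(c)\big)},\]
and for $p=2$ we obtain
\[\xi_{2}=\theta^{m}\leg{a}{c_{2}}^{m}
\frac{(-1)^{m\varepsilon(a_{2})\varepsilon(c_{2})}\gamma_{2}(M_{2})^{a_{2}-1}
\omega_{2}}{\gamma_{2}\big(M_{2}(c)\big)^{a_{2}}}=
\theta^{m}\leg{a}{c_{2}}^{m}\frac{\omega_{2}}{\gamma_{2}\big(M_{2}(c)\big)},\]
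the last equality being Lemma \ref{scale}$(iii)$ raised to the power
$\varepsilon(a_{2})$. Since $a_{p}=a$ for $p \mid c$, the symbols at the odd primes
multiply to $\leg{a}{c_{2}}^{m}$ and cancel the symbol in $\xi_{2}$. Eq.
\eqref{product} now gives
$\prod_{p}\xi_{p}=\theta^{m}\zeta^{-\sgn(c)s}\prod_{p}\omega_{p}$, which is $\xi(g)$
by Proposition \ref{xi}.
\end{proof}

\end{document}
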